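# A short classification of the finite subgroups of the plane Cremona group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Dolgachev–Iskovskikh classification of finite groups of birational transformations of the complex plane. For Del Pezzo surfaces of degree at most 3, one identity between representations replaces the computations in Weyl groups.

**Contents.** 1. Introduction. 2. Rational $G$-surfaces. 3. Automorphisms of the plane and of ruled surfaces. 4. Automorphisms of conic bundles. 5. Automorphisms of Del Pezzo surfaces. 6. Links and factorization. 7. Birational classes of models. 8. What remains. 9. Tables.

## 1. Introduction

Let $\mathrm{Cr}(2)$ be the group of birational transformations of the complex projective plane. Bertini described its involutions, and Kantor and Wiman attempted to list all its finite subgroups. Manin and Iskovskikh recast the question as the birational classification of rational surfaces with a group action. By this method Bayle and Beauville [1] treated involutions, Blanc [2] abelian groups, and Dolgachev and Iskovskikh [9] all finite groups. Corrections to [9] appear in [7], [14], [15], [17], and revised tables in [4].

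The long part of [9] decides which groups $G$ act on a Del Pezzo surface $S$ *minimally*, that is, with $\operatorname{rank}\operatorname{Pic}(S)^G=1$. It starts from the lists of automorphism groups and of conjugacy classes in Weyl groups, and sums traces over one subgroup after another. We use none of these lists.

A Del Pezzo surface of degree $d=3,2,1$ has an equation
$$f_3=0,\qquad w^2=f_4,\qquad w^2=u^3+f_4u+f_6, \tag{1.1}$$
respectively. Here $f_n\in\operatorname{Sym}^nV$ and $V=H^0(S,-K_S)$ has dimension $d+1$. Put $\delta=\det V$ and $\Lambda=K_S^\perp\otimes\mathbb C$. We show that
$$\operatorname{Aut}(S)=\{g\in \mathrm{GL}(V): gf_n=\delta(g)^{n/d}f_n\text{ for all }n\}, \tag{1.2}$$
$$\Lambda\oplus V^*\cong\bigoplus_n\operatorname{Sym}^{n-1}V\otimes\delta^{-n/d}. \tag{1.3}$$
The right side of (1.3) does not involve the equation, so minimality becomes a count of monomials.

We write $\epsilon_n=e^{2\pi i/n}$, $\omega=\epsilon_3$, and $(a,b,\dots)$ for a matrix with these eigenvalues. A cyclic group is denoted by its order, an extension by $A.B$, and a split extension by $A:B$. The dihedral group $D_{2n}$ has order $2n$, and $H_3(3)$ is the Heisenberg group of order 27.

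**Theorem 1.1.** *Every finite subgroup of $\mathrm{Cr}(2)$ is conjugate to a group $G\subset\operatorname{Aut}(S)$ of one of the following kinds.*

1. *$S$ is $\mathbb P^2$ or $\mathbf F_0=\mathbb P^1\times\mathbb P^1$.*
2. *$S$ is a conic bundle with at least four singular fibres, and $G$ is as in Theorem 4.1.*
3. *$S$ is a Del Pezzo surface of degree $d\le6$ and $G$ is minimal.*

*For $d=6,5,4$ the minimal groups are those of Proposition 5.2. For $d\le3$, a group is minimal if and only if it contains one of the basic groups of Table 1. It is then conjugate in $\mathrm{GL}(V)$ to a subgroup of a group in the last column. Conjugacy in $\mathrm{Cr}(2)$ is governed by Theorems 6.1 and 7.2.*

**Table 1.**

| $d$ | Basic groups | Largest groups and their surfaces |
|---|---|---|
| 3 | $\langle(1,\omega,\omega,\omega)\rangle$; $\langle(1,-1,-\omega,-\omega^2)\rangle$; $S_3$ with involutions $(1,-1,-1,-1)$ | $3^3:S_4$ (Fermat); $S_5$ (Clebsch); $H_3(3):4$ ($x_0^3$ plus a harmonic plane cubic) |
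| 2 | $\langle-1\rangle$; $\langle(1,i,i)\rangle$; $\langle(1,\omega,-\omega)\rangle$; a non-abelian 2-subgroup of $\mathrm{SL}(V)$ | $2\times L_2(7)$ (Klein); $2\times(4^2:S_3)$ (Fermat); $2\times4.A_4$ ($x^4+y^4+yz^3$); $18$ ($x^4+xy^3+yz^3$) |
| 1 | $\langle-1\rangle$; $\langle(\omega,\omega)\rangle$; $\langle(1,\epsilon_5)\rangle$; $\langle(1,\epsilon_6)\rangle$ | $f_4=0$: $3\times\mathrm{GL}_2(3)$ ($x^5y+xy^5$), $6\wr2$ ($x^6+y^6$), $30$ ($x^6+xy^5$). $f_4=x^4$: $4\times6$ ($y^6$), $20$ ($xy^5$) |

The resulting lists of abstract groups are derived in Section 9. Section 8 states what we do not reproduce from [9].

The overall plan is that of [9]. Formula (1.3) is a case of the description of primitive cohomology by the Jacobian ring, due to Griffiths [11] and Steenbrink [16]; we include a direct proof. Reflections were used to study cubic surfaces by Dolgachev and Duncan [8]. Section 4 shortens arguments of [9] and [2], and Section 6 is the Noether–Fano method of [5], [13]. Our contribution is the use of (1.3) to obtain the criterion by basic groups together with the list of largest groups.

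## 2. Rational $G$-surfaces

A *model* is a smooth projective rational surface $S$ with a finite group $G\subset \operatorname{Aut}(S)$, of one of two kinds:

- a Del Pezzo surface with $\operatorname{rank}\operatorname{Pic}(S)^G=1$;
- a $G$-equivariant conic bundle with $\operatorname{rank}\operatorname{Pic}(S)^G=2$.

In the second case the rank condition says that the components of each singular fibre are switched by some element of $G$. Maps of models are required to carry one group onto the other.

Every finite subgroup of $\mathrm{Cr}(2)$ acts on a model [10], [12]. Two subgroups are conjugate exactly when their models are birational.

As in [9], we take this as known, together with equivariant Mori theory of surfaces and the classical finite subgroups of $\mathrm{PGL}(2)$ and $\mathrm{PGL}(3)$. We also use the standard geometry of plane cubics and Del Pezzo surfaces [6, Chapters 3 and 8], including the finiteness of $\operatorname{Aut}(S)$ for $d\le5$. A *line* is a $(-1)$-curve. The Del Pezzo models of degree greater than 6 are $\mathbb P^2$ and $\mathbf F_0$, since the other two surfaces have an invariant line.

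## 3. Automorphisms of the plane and of ruled surfaces

By Blichfeldt [3], a finite subgroup of $\mathrm{PGL}(3)$ fixes a point, or permutes the vertices of a triangle transitively, or is one of
$$A_5,\quad A_6,\quad L_2(7),\quad 3^2:4,\quad 3^2:Q_8,\quad 3^2:\mathrm{SL}_2(3).$$

The groups fixing a point are the finite subgroups of $\mathrm{GL}(2)$. By Goursat's lemma they are images of fibre products of a cyclic and a binary polyhedral group. Similarly, a finite subgroup of $\operatorname{Aut}(\mathbf F_0)=\mathrm{PGL}(2)\wr2$ contains, with index at most 2, a fibre product of two polyhedral groups.

The next lemma describes the groups preserving a triangle, and will also serve in degree 6. Let $S_3\times2$ act on $\mathbb T=(\mathbb C^*)^3/\mathbb C^*$ by permutations and inversion. A 3-cycle makes $\mathbb T$ a $\mathbb Z[\omega]$-module.

**Lemma 3.1.** *Let $G\subset\mathbb T:(S_3\times2)$ be finite, with image $Q$ in $S_3\times 2$ of order divisible by 3. After a translation, $G=T:Q$, where $T\subset\mathbb T$ is the kernel of a nonzero $\alpha\in\mathbb Z[\omega]$. If $Q$ is not cyclic, one can take $\alpha=n$ or $n\sqrt{-3}$.*

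*Proof.* The group $T=G\cap\mathbb T$ is a finite submodule, hence the kernel of an ideal $(\alpha)$. This ideal is self-conjugate if $Q$ is not cyclic. The group $Q$ acts on $\mathbb T/T$ by affine maps. Its subgroup of order 3 has three fixed points, because $1-\omega$ has norm 3. The quotient is a 2-group, so it fixes one of them. Move this point to the origin. ∎

**Lemma 3.2.** *A model $\mathbf F_n$ is birational to a model $\mathbb P^2$ or $\mathbf F_0$.*

*Proof.* Let $n>0$. The group preserves the negative section. It also preserves a disjoint section, since these form an affine space. An orbit of length $l$ on the base lifts to both sections, and the elementary transformations at these lifts change $n$ by $+l$ and $-l$. The orbit lengths of a polyhedral group have greatest common divisor 1 or 2. So we can reach $\mathbf F_0$ or $\mathbf F_1$, and the latter contracts to $\mathbb P^2$. (Compare [14].) ∎

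## 4. Automorphisms of conic bundles

Let $\pi:S\to\mathbb P^1$ be a conic bundle model with singular fibres over a set $\Sigma$ of $k\ge1$ points. Let $G_K$ and $P$ be the kernel and the image of the action on the base. Call $S$ *exceptional* if it has an invariant pair of disjoint sections.

**Theorem 4.1.** *One of the following holds.*

1. *$S$ is exceptional. Then $k=2n$, and $S$ is obtained from $t_2t_3=f(t_0,t_1)$ in $\mathbb P(1,1,n,n)$, where $\Sigma=\{f=0\}$, by blowing up the two points $t_0=t_1=0$. The elements of $G$ act linearly on $t_0,t_1$ and monomially on $t_2,t_3$. All such automorphisms form an extension of the stabilizer of $\Sigma$ by $\mathbb C^*:2$.*
2. *$G=2.P$. The involution in $G_K$ switches the components of $m>0$ fibres. It fixes a smooth irreducible bisection of genus $(m-2)/2$, ramified exactly in those fibres.*
3. *$G=2^2.P$. Each involution $h_i\in G_K$ is as in (2). There are disjoint sets $\Sigma_1,\Sigma_2,\Sigma_3\subset\Sigma$, permuted by $P$, such that the bisection of $h_i$ is branched over the two sets other than $\Sigma_i$.*

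*Proof.* Let $E,E'$ be an invariant pair of disjoint sections. An element switching the components of a fibre preserves no section, so it switches $E$ and $E'$. Hence $E^2=E'^2=-n$, and the two sections meet different components of every singular fibre. Contracting the components that meet $E'$ gives a ruled surface with disjoint sections of squares $-n$ and $k-n$. Thus $k=2n$.

So $(S,E+E')$ is determined by $\Sigma$, and it is the surface in (1). An automorphism preserving $E$, $E'$ and every fibre descends to a fibrewise scalar on $\mathbf F_n$. Hence the transformations in (1) exhaust the stabilizer of the pair.

Now let $S$ be non-exceptional. Suppose that $1\ne h\in G_K$ preserves all components of fibres. Then $h$ is trivial on $\operatorname{Pic}(S)$, so it fixes every negative section pointwise. Its fixed locus is smooth and meets a general fibre twice, so there are at most two negative sections, and they are disjoint. There is at least one, and none is $G$-invariant. This makes $S$ exceptional, a contradiction. Therefore $G_K$ embeds in $2^k$. It also embeds in $\mathrm{PGL}(2)$, so $G_K\subset2^2$.

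Let $g$ switch the components of a fibre. At the node, $\pi$ has leading term $xy$, and $g$ acts on the tangent space by $(x,y)\mapsto(ay,bx)$. If $ab$ has order $r$, then $g$ has order $2r$ on $S$ and order $r$ on the base. Hence $G_K\neq1$.

An involution $h\in G_K$ fixes a smooth bisection $C$. Along $C$ the differential $d\pi$ kills the $(-1)$-eigenline of $h$, so $C$ ramifies exactly at the nodes it contains. At a node, $h$ preserves $xy$. It is therefore either $-1$ or a reflection switching the branches, and the node lies on $C$ exactly in the second case. This gives (2). In case (3), each fibre is switched by none or by two of the three involutions. ∎

## 5. Automorphisms of Del Pezzo surfaces

### 5.1. Degrees 6, 5 and 4

**Lemma 5.1** ([2, Lemma 4.2.4]). *If $d\le6$ and $G$ is minimal, every orbit of lines has length divisible by $d$.*

*Proof.* The class $K_S$ is primitive, so the orbit sums to $-mK_S$ with $m\in\mathbb Z$. This class has degree $md$. ∎

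In degree 6, $\operatorname{Aut}(S)=\mathbb T:(S_3\times2)$, and $\mathbb T$ is the complement of the hexagon of lines. In degree 5, $\operatorname{Aut}(S)=S_5$, and $\Lambda$ is its standard representation.

In degree 4, $S$ is given by $\sum x_i^2=\sum a_ix_i^2=0$. The five cones in this pencil give pairs of conic pencils $C_i,C_i'$. The classes $e_i=C_i-C_i'$, $0\le i\le4$, form an orthogonal basis of $\Lambda$. Automorphisms permute the $e_i$ with an even number of sign changes.

Negating $x_j$ negates every $e_i$ with $i\ne j$, so all even sign changes occur. The surface is determined by the five points $a_i\in\mathbb P^1$. Hence $\operatorname{Aut}(S)=2^4:P$, where $P$ is the stabilizer of these points in $\mathrm{PGL}(2)$. By the orbit lengths of polyhedral groups, $P$ lies in $\langle(0123)\rangle$, in $\langle(012),(01)(34)\rangle$, or in $D_{10}$.

**Proposition 5.2.** *The minimal groups are the following.*

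- *$d=6$: the groups $T:Q$ of Lemma 3.1 with $Q$ transitive on the lines. Thus $Q$ is $6$, or $S_3\times2$, or the $S_3$ whose involutions are transpositions composed with inversion.*
- *$d=5$: the groups $5$, $D_{10}$, $5:4$, $A_5$, $S_5$.*
- *$d=4$: the groups which, for each $i$, contain an element sending $e_i$ to $-e_i$.*

*Proof.* For $d=6,5$ necessity is Lemma 5.1. Sufficiency holds because the lines span $\operatorname{Pic}(S)$, and because a 5-cycle has no invariants in $\Lambda$. For $d=4$, a monomial representation has no invariants exactly when the stabilizer of each coordinate line acts nontrivially on that line. ∎

### 5.2. The representation on the Picard group

**Proposition 5.3.** *Formulas (1.2) and (1.3) hold. Isomorphisms between two surfaces (1.1) correspond likewise to the $g\in\mathrm{GL}(V)$ with $gf_n=\delta(g)^{n/d}f_n'$.*

*Proof.* Write (1.1) as $F=0$, of degree $D$, in a weighted projective space $\mathbb P$ with weights $q_i$. Then $\sum q_i=D+1$, and $S$ avoids the singular points of $\mathbb P$. Let $\Omega$ be the contraction of the volume form with the Euler field. The residue of $\Omega/F$ identifies $\mathcal O_S(-1)$ with $K_S$.

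An isomorphism lifts to a graded substitution, which by the shape of $F$ only rescales $u$ and $w$. The weighted scalar $\lambda$ multiplies $\Omega/F$ by $\lambda$, so exactly one lift preserves $\Omega/F$. This lift multiplies $F$ by its own determinant. For $d=2$ it follows that $w$ has character $\delta$. For $d=1$ it follows that $u,w$ have characters $\delta^2,\delta^3$. This gives (1.2) and the statement on isomorphisms, and $F$ has character $\delta^{D/d}$.

We now have $\Omega^1_S\cong T_S(-1)$ equivariantly, and exact sequences
$$0\to\mathcal O_S(-1)\to\bigoplus\mathcal O_S(q_i-1)\to T_{\mathbb P}(-1)|_S\to0,$$
$$0\to T_S(-1)\to T_{\mathbb P}(-1)|_S\xrightarrow{dF}\mathcal O_S(D-1)\otimes\delta^{-D/d}\to0.$$
The groups $H^1(\mathcal O_S(j))$ vanish for all $j$, and $H^2(\mathcal O_S(j))=0$ for $j\ge0$. With $R$ the polynomial ring modulo the partial derivatives of $F$, we obtain
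$$0\to R_{D-1}\otimes\delta^{-D/d}\to H^1(\Omega^1_S)\to H^2(K_S)\to0.$$
The middle term is $\Lambda\oplus\mathbb C$ and the last term is trivial. Hence $\Lambda\cong R_{D-1}\otimes\delta^{-D/d}$.

Modulo the derivatives in $u$ and $w$, the forms of degree $D-1$ are $\operatorname{Sym}^2V$, $\operatorname{Sym}^3V$, or $\operatorname{Sym}^5V\oplus u\operatorname{Sym}^3V$. Each space has dimension 10, and $\dim\Lambda=9-d$. So the other $d+1$ derivatives are independent, and they span $V^*\otimes\delta^{D/d}$. ∎

Call a form of degree $n-1$ *special* if $G$ multiplies it by $\delta^{n/d}$. Then **$G$ is minimal if and only if the special forms span a space of dimension exactly $\dim V^G$.** The next three subsections prove the assertions of Theorem 1.1 about Table 1.

### 5.3. Cubic surfaces

The basic groups are minimal. For the two cyclic ones $\dim V^G=1$, and the only special quadric is $x_0^2$, respectively $x_0x_1$. For $S_3$, the space $V$ is the standard plane plus twice the sign character. Then $\delta$ is the sign character, which does not occur in $\operatorname{Sym}^2V$.

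Let $\tilde A\subset\mathrm{GL}(V)$ be the group fixing $f=f_3$. It maps onto $A=\operatorname{Aut}(S)$ by $g\mapsto g/\det g$, and it acts on $\Lambda$ as on $R_2\otimes\det$. A *reflection* is an element $(\zeta,1,1,1)\ne1$ of $\tilde A$, or its image in $A$. A reflection of order 3 generates the first basic group.

The product of two reflections of order 2 has the form $(1,1,\zeta,\zeta^{-1})$. By smoothness $f$ contains some $x_2^2x_j$, so $\zeta$ has order at most 3. Hence two non-commuting reflections of order 2 generate a basic $S_3$.

An element $g\in A$ of order 3 has a multiple eigenvalue, say $g=(a,a,b,c)$. Suppose that $f$ vanishes on the line $x_2=x_3=0$. Smoothness along this line forces $b=c$. Then $f$ has bidegree $(2,1)$ and is singular along $x_0=x_1=0$, which is impossible. So $gf=a^3f=f$ and $\det g=1$. Thus $g$ is a reflection, or $(\omega,\omega,\omega^2,\omega^2)$, or $(1,1,\omega,\omega^2)$. In the first two cases $f$ can be written as $x_0^3+c(x_1,x_2,x_3)$. The third element is not minimal, as it fixes four quadrics and two linear forms.

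Let $G$ be minimal. By Lemma 5.1, its order is divisible by 3.

*Case 1: $S$ is the Fermat cubic.* The Hessian is $x_0x_1x_2x_3$, so $A=3^3:S_4$. The space $\Lambda$ is monomial with basis $x_ix_j$, $i<j$. A diagonal element $t$ acts on $x_0x_j$ by $\theta_j=t_kt_l/t_0t_j$, and on the complementary monomial $x_kx_l$ by $\theta_j^{-1}$. It is a reflection exactly when all three $\theta_j(t)$ differ from 1.

Suppose that $K=G\cap3^3$ contains no reflection. A 3-group is not a union of three proper subgroups, so we may assume $\theta_1=1$ on $K$. Some $g\in G$ preserves the line $\mathbb Cx_0x_1\subset\Lambda$ and acts nontrivially on it. Since $g^2\in K$, it acts by $-1$. So $g$ lies over $(01)$ or $(23)$, and $r=g^3$ is a reflection of order 2.

If another $\theta_j$ is trivial on $K$, we get in the same way a reflection not commuting with $r$, hence a basic $S_3$. Otherwise $K$ has an element with $\theta_2,\theta_3\neq1$. Up to inversion it is $(\omega,\omega^2,1,1)$ or $(1,1,\omega,\omega^2)$. Together with $r$ it generates a basic $S_3$ or the basic cyclic group of order 6.

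*Case 2: $f=x_0^3+c$, where $c$ is not a Fermat cubic.* The Hessian of $c$ is smooth, so $x_0$ is the only linear factor of the Hessian of $f$. Hence $A$ is the group of linear substitutions fixing $c$. It is $H_3(3):4$ if $c$ is harmonic. Otherwise it is $H_3(3):2$, which is monomial in Hesse coordinates and lies in the Fermat group.

The centre of $H_3(3)$ is basic, and it is generated by the commutator of any two elements independent in $3^2$. If $G$ does not contain it, then $G$ embeds in $3^2:4$ and meets $3^2$ in a group of order 3. No element of order 4 normalizes such a group, so $G$ is $3$ or $S_3$. A minimal group of order 3 is basic by the above. So is $S_3$, because an involution fixing the irreducible form $c$ is a reflection.

*Case 3: there is no reflection of order 3.* Take $\sigma=(1,1,\omega,\omega^2)$ in $G$. In suitable coordinates
$$f=c(x_0,x_1)+x_0x_2x_3+x_2^3+x_3^3,$$
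where $c$ has distinct roots. The normalizer $N$ of $\langle\sigma\rangle$ in $A$ preserves $\mathbb Cx_0$ and a complement, which we take to be $\mathbb Cx_1$. It contains the reflection $x_2\leftrightarrow x_3$. An element of $N$ proportional to $(1,t,a,b)$ has $ab=a^3=b^3$, so it is $(1,t,1,1)$ modulo $\sigma$. Since $c$ contains $x_1^3$ or $x_0x_1^2$, and $t$ cannot have order 3, we get $t=\pm1$.

Thus $N$ is $S_3$ or $S_3\times2$, and is generated by reflections. In particular $\langle\sigma\rangle$ is a Sylow subgroup of $A$. By the Frattini argument, $A$ is generated by reflections of order 2.

Choose an invariant Hermitian form, and roots of norm 2 for these reflections. Non-proportional roots have inner product of modulus 0 or 1. Take a subgroup $S_n\subset\tilde A$ with roots $v_i-v_j$ and with $n\ge3$ maximal. Let $v$ be the root of a reflection outside $S_n$, and write $(v,v_i-v_j)=c_i-c_j$. The numbers $c_i$ have mutual distances 0 or 1.

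- If they take three values, these form an equilateral triangle. The corresponding $S_3$ and $v$ then have the same Gram matrix as the permutations of three coordinates and the root $(1,-\omega^{\pm1},0,0)$, up to rescaling $v$. The group they generate contains $(\omega,\omega,\omega,1)$, which is excluded.
- If they take two values, one of them only once, we obtain $S_{n+1}$. This contradicts maximality.
- If they take two values, each at least twice, we obtain the root system $D_4$. Its reflection group contains $-1$, which does not fix $f$.

So $v$ is orthogonal to the roots of $S_n$. This is impossible for $n=5$. For $n=4$ it gives $S_4\times2$, whose only invariant cubic is the singular $x_1x_2x_3$. For $n=3$, the group $A$ normalizes a Sylow 3-subgroup, so $A=N$. In every case $A$ lies in $S_5$ in its standard representation, the group of the Clebsch cubic.

The group $A_5$ has a special quadric and no invariant linear form, so $G\not\subset A_5$. By the Frattini argument, an odd element of $G$ normalizes $\langle\sigma\rangle=\langle(123)\rangle$. Hence $G$ contains $\langle(12),(23)\rangle$ or $\langle(123)(45)\rangle$, and both are basic. ∎

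### 5.4. Degree 2

The scalars in $\operatorname{Aut}(S)$ are $\pm1$, and $-1$ is the Geiser involution. The cyclic basic groups are minimal: $-1$ has no special cubic, and each of the other two has one special cubic and one invariant linear form. The non-abelian basic groups are shown to be minimal in Case 2.

Let $G\subset\operatorname{Aut}(S)$ be arbitrary, and put $f=f_4$. In each case we first place $G$ in a group of Table 1. We then show that $G$ contains a basic group or is not minimal. A group of odd order is never minimal, because $\Lambda$ is a real representation of odd dimension.

*Case 1: $G$ is diagonal.* By smoothness, for each variable $v$ the form $f$ contains a monomial $v^3v'$.

Suppose first that $y'=z'=x$. Since $x\nmid f$, some $y^jz^{4-j}$ occurs. Comparing characters gives $(y/z)^3=1$ and $x/z=(y/z)^j$. If $j=2$, then $G\subset\pm\langle(1,\omega,\omega^2)\rangle$. This group is conjugate into the Fermat group, and $G$ contains $-1$ or has odd order. If $j\ne2$, then $x$ has the character of $y$ or of $z$, and $G$ preserves the second form below.

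In all remaining cases, after renaming the variables, $G$ multiplies one of the following by $\delta^2$:
$$x^4+y^4+z^4,\quad x^4+y^4+yz^3,\quad x^4+y^3z+yz^3,\quad x^4+xy^3+yz^3,\quad x^3y+y^3z+z^3x.$$
The third form is equivalent to the first, so $G$ lies in a group of Table 1. Modulo $\pm1$, the five diagonal groups are $4^2$, $12$, $8$, $9$, $7$. Assume that $G$ contains no basic group. For the last two forms its order is then odd.

For the first form, the entries are fourth roots of unity and $\delta=\pm1$. The space $\Lambda$ has the basis $xyz$ and $v^2v'$ with $v\ne v'$. If $\delta=1$ on $G$, then $xyz$ is invariant. If $G$ has exponent 2, it lies in the kernel of a character of $\{\pm1\}^3$ that is nontrivial on $-1$, and all such characters occur in $\Lambda$.

Otherwise the elements $h$ with $\delta(h)=-1$ generate $G$, and one of them has order 4. We may take it to be $g=(i,-i,-1)$. Neither $h$ nor $hg^2$ generates a basic group, which leaves $h=g^{\pm1}$, $(-1,1,1)$, $(1,-1,1)$. All of these fix $x^2z$.

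For the second form, the elements are $(s\zeta t^2,\zeta t,t)$ with $s^2=\zeta^3=t^4=1$. If $\zeta=1$ on $G$, we are back in the case of the first form. If $s=1$ on $G$, then $xz^2$ is an invariant of $\Lambda$. Otherwise $G$ contains $(\omega,\omega,1)$ and some $(-t^2,t,t)$. Each value of $t$ then gives a basic group.

For the third form, the elements are $(st^2,t^5,t)$ with $s^2=t^8=1$. If none has order 8, we are again in the case of the first form. Otherwise one such element generates $G$. It fixes $xyz\in\Lambda$ if $s=1$, and $xz^2\in\Lambda$ if $s=-1$.

*Case 2: $V=W\oplus\mathbb Cz$ with $W$ irreducible.* The image $P$ of $G$ in $\mathrm{PGL}(W)$ is not cyclic. We have
$$f=z^4+z^2b_2+zb_3+b_4,\qquad b_j\in\operatorname{Sym}^jW,\quad b_4\ne0.$$

Suppose $b_3\ne0$. Then $P=S_3$, and an element that is scalar on $W$ is scalar on $V$. Dividing each element by its eigenvalue on $z$ gives the permutation representation of $S_3$. This fixes $f$ and satisfies (1.2). So $G\subset\pm S_3$, which lies in the Fermat group. If $-1\notin G$, there is a special cubic in $\operatorname{Sym}^3W$, and $z^3$ is special whenever $z$ is invariant. Hence $G$ is not minimal.

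Suppose $b_3=0$. Then $b_4$ has distinct roots, $P$ is $2^2$, $D_8$ or $A_4$, and $G$ preserves $z^4+b_4$. If the roots are harmonic or equianharmonic, this form is in Table 1. Otherwise $b_4=x^4+ax^2y^2+y^4$, and $G$ acts on $W$ by multiples of signed permutations. So $G$ lies in the Fermat group.

Lifts of two generators of a four-group in $P$ have commutator $(-1,-1,1)$. Hence special cubics lie in $\mathbb Cz^3\oplus z\operatorname{Sym}^2W$. The form $z^3$ is special exactly when $z$ is invariant. Therefore
$$\Lambda^G\cong(\mathrm{Ad}\otimes\delta^{-1})^G,$$
where $\mathrm{Ad}=\operatorname{Sym}^2W\otimes(\det W)^{-1}$ is the rotation representation of $P$. It has no invariants, so a non-abelian 2-subgroup of $\mathrm{SL}(V)$ is minimal.

Conversely, let $G$ be minimal and contain no cyclic basic group. By (1.2), an element that is scalar on $W$ is $(\lambda,\lambda,\pm1)$ with $\lambda^4=1$. If its determinant were $-1$, then $G$ would contain $(i,i,1)$ or, using the commutator, $-1$. So $\delta$ is a character of $P$ that does not occur in $\mathrm{Ad}$.

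For $P=2^2$, all nontrivial characters occur in $\mathrm{Ad}$. For $P=D_8$, the character with cyclic kernel occurs. So in these cases, as for $P=A_4$, the character $\delta$ is trivial on a four-group. Its preimage in $G$ is basic.

*Case 3: $G$ is irreducible and monomial.* We may assume that $G$ contains the cyclic permutation $\sigma$. The diagonal subgroup $T$ is not scalar, and $f$ contains the three Fermat monomials or the three Klein monomials.

In the second situation $T$ has an element of order 7, which fixes no other quartic monomial. Then $f$ is the Klein form and $G\subset\pm(7:3)$. So $G$ contains $-1$ or has odd order.

In the first situation $G$ lies in the Fermat group. Assume $-1\notin G$. Then $T$ embeds in $4^2$, where $\sigma$ fixes only the identity. Hence $T=[\sigma,T]\subset\mathrm{SL}(V)$, and $T$ contains the sign matrices of determinant 1. So $\delta$ is a character of $G/T\subset S_3$. If it equals the sign of the permutation, then $xyz$ is special and $G$ is not minimal. Otherwise $G\subset\mathrm{SL}(V)$ and $G/T=S_3$, so a Sylow 2-subgroup is basic.

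*Case 4: $G$ is primitive.* By Case 1, the projective image of $G$ contains neither $5$ nor $3^2$. In Blichfeldt's list only $L_2(7)$ remains. The commutator subgroup of $G$ is then $L_2(7)\subset\mathrm{SL}(V)$, which contains a basic $D_8$. Case 3, applied to its subgroup $7:3$, shows that $f$ is the Klein form. ∎

### 5.5. Degree 1

By smoothness, $f_6\ne0$ and no root of $f_4$ is a multiple root of $f_6$. So in any coordinates one of $x^4,x^6,x^5y$ occurs in $(f_4,f_6)$, and so does one of $y^4,y^6,xy^5$. For a diagonal element $(a,b)$, formula (1.2) turns these conditions into
$$\bigl(b^4=1,\ \ b^6=1\ \text{ or }\ ab^5=1\bigr)\quad\text{and}\quad\bigl(a^4=1,\ \ a^6=1\ \text{ or }\ a^5b=1\bigr). \tag{5.1}$$

*The largest groups.* Let $G$ be abelian, hence diagonal. Every choice of the two monomials gives a surface of Table 1, except the choice $x^4,y^4$. For that choice $a^4=b^4=1$, and a monomial of $f_6$ gives in addition $a^2=1$, $b^2=1$ or $ab=1$. In each case $G$ also satisfies the conditions for another choice.

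If the projective image of $G$ is $A_4$ or $S_4$, then $f_6$ is the octahedral form. The group $A_5$ has no invariant divisor of degree 6.

If the image is dihedral, then $G$ is monomial and switches $x$ and $y$. It preserves separately each pair of terms $x^iy^j,x^jy^i$ of $f_n$. So we are done if $f_6$ contains $x^6$ or $x^5y$.

Otherwise $f_6=x^2y^2q$, and $f_4$ contains $r=\alpha x^4+\beta y^4$ with $\alpha\beta\neq0$. The monomial $x^2y^2$ has character $\delta^2$, while the product of the terms of $r$ has character $\delta^8$. Hence $\delta^4=1$, and $q$ and $r$ are invariant. So $G$ fixes $xy$ or, after rescaling, $x^2+y^2$. Thus $\delta^2=1$, and $G$ fixes $xyr$ or $x^6+y^6$. Both are equivalent to forms in Table 1.

*Minimality.* By (1.3), the inverse of $(a,b)$ acts on $\Lambda\oplus V^*$ with eigenvalues
$$a^jb^k,\qquad j,k\ge1,\quad j+k\in\{5,7\}.$$
A nontrivial scalar has order dividing 6, so it is minimal. The scalar $-1$ is the Bertini involution.

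Let $G\ne1$ contain no nontrivial scalar. Then it contains no four-group, so it is cyclic or dihedral of order $2n$ with $n$ odd. In the dihedral case, (5.1) for the rotation $(\epsilon_n,\epsilon_n^{-1})$ gives $n=3$. Then $x^3+y^3$ is special and $V^G=0$, so $G$ is not minimal.

Let $G$ be generated by $g=(a,b)$. If $a=1$, then $b$ has order $n\le6$, and the eigenvalue 1 occurs $\lfloor4/n\rfloor+\lfloor6/n\rfloor$ times. So $G$ is minimal exactly for $n=5,6$.

It remains to find the eigenvalue 1 when $a,b\ne1$. If $ab^5=1$, then $b$ and $a/b=b^{-6}$ both have order $|G|$. This order is then prime to 6, and (5.1) gives $a=1$, a contradiction. Likewise $a^5b\ne1$. So $a$ and $b$ have orders in $\{2,3,4,6\}$, not both equal to 4. Up to symmetry there are three possibilities.

- $b^4=1$ and $a^3=1$. Then $a^3b^4=1$.
- $b^4=1$ and $a^3=-1$. Then $b\ne-1$ because $g^3\ne-1$, so $a^3b^2=1$.
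- $a$ has order 3 and $b$ has order 3 or 6. Then $b^2=a$ because $g^2$ is not scalar, so $ab^4=1$. ∎

## 6. Links and factorization

We use two kinds of *links* between models.

- An *elementary transformation* of a conic bundle is centred at an orbit that avoids the singular fibres and meets each fibre at most once.
- Let $Y$ be a Del Pezzo $G$-surface of invariant Picard rank 2. Each of its two extremal rays gives a model, either as a conic bundle on $Y$ or by contracting an orbit of lines. The *link through $Y$* passes from one to the other.

Together these are the links of types I–IV in [9].

**Theorem 6.1.** *Every birational map of models $S\dashrightarrow S'$ is a composition of links and isomorphisms.*

*Proof.* Write $F$ for the class of a fibre, and omit the terms containing it for a Del Pezzo model. Choose a very ample class $-a'K_{S'}+b'F'$ with $a',b'>0$. The transform of its linear system is a mobile system $\mathcal H$ on $S$ of class $-aK_S+bF$. Here $6a$ is a positive integer.

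Suppose that $S$ is a conic bundle with a base point of multiplicity $m>a$. The system has degree $2a$ on a fibre and degree $a$ on each component of a singular fibre. So the orbit of the point is the centre of an elementary transformation. This keeps $a$, replaces $m$ by $2a-m$, and lowers the positive integer $\mathcal H^2$. After finitely many steps all multiplicities are at most $a$.

If now $b<0$, put $Y=S$, $D=F$ and $c=-b$. If instead $S$ is a Del Pezzo model with a base point of multiplicity $m>a$, let $Y$ be the blowup of its orbit, $D$ the exceptional divisor, and $c=m-a$. In both cases $\mathcal H_Y=-aK_Y-cD$ with $c>0$.

The class $-K_Y$ is a positive combination of two non-proportional invariant nef classes. These are $\mathcal H_Y$ and $F$ in the first case, and $\mathcal H_Y$ and the pullback of $-K_S$ in the second. So $-K_Y$ is ample, and we apply the link through $Y$.

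If the link ends in a conic bundle with fibre $F_1$, the new coefficient satisfies $2a_1=2a-cD\cdot F_1<2a$. If it ends in a contraction, the image of $D$ is a positive multiple of $-K$, and again $a_1<a$. So we may assume that $b\ge0$ and that all multiplicities are at most $a$.

On a common resolution $Z$ we then have
$$aK_Z+\mathcal H_Z=bF+E,\qquad a'K_Z+\mathcal H_Z=b'F'+E'.$$
The divisors $E,E'$ are effective and exceptional over $S,S'$ respectively, and $E'$ contains every curve contracted to $S'$. Pushing the first equality to $S'$ gives $a\le a'$. Pushing the second to $S$ gives $a'\le a$.

The right sides are therefore Zariski decompositions of the same class, so $bF=b'F'$ and $E=E'$. Hence $S'\to S$ is a morphism, and it respects the fibrations if $S'$ is a conic bundle. Comparing invariant Picard ranks shows that it is an isomorphism. ∎

**Lemma 6.2.** *If $K_Y^2\le2$, the two ends of the link through $Y$ are isomorphic.*

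*Proof.* By (1.2) and (1.3), the element $-1\in\operatorname{Aut}(Y)$ is central and acts by $-1$ on $K_Y^\perp$. So it exchanges the two rays. ∎

## 7. Birational classes of models

**Lemma 7.1.** *A conic bundle model with $1\le k\le5$ is a Del Pezzo surface, unless it is exceptional with $k=4$. If $k\le3$, it contracts to a Del Pezzo model.*

*Proof.* Put $e=K_S^2=8-k\ge3$. By Riemann–Roch, $h^0(-K_S-F)\ge e-2>0$. Suppose that an irreducible curve $C$ has $K_S\cdot C\ge0$. It is not in a fibre, so the sum $\Gamma$ of its orbit lies in the fixed part of $|-K_S-F|$.

The divisor $\Gamma$ meets both components of a singular fibre equally. Hence $\Gamma\cdot F=2$ and $\Gamma\equiv-K_S-cF$. From $K_S\cdot\Gamma\ge0$ we get $2c\ge e$, so $p_a(\Gamma)=1-c<0$. Thus $\Gamma$ is a pair of disjoint sections, $c=2$ and $e\le4$. By Theorem 4.1, $k$ is even, so $k=4$.

A second invariant conic bundle would have fibre $-\frac4eK_S-F$. This class is not integral for $e=5,6,7$. So for $k\le3$ the second ray is a contraction. ∎

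With Lemma 3.2, this completes the reduction to the three kinds in Theorem 1.1.

A Del Pezzo model is *rigid* if every model birational to it is isomorphic to it. It is *superrigid* if every birational map from it to a model is an isomorphism.

**Theorem 7.2.**

1. *A Del Pezzo model with no orbit of length less than $d$ is superrigid. This includes $d=1$, and $d=5$ with $G=A_5$ or $S_5$.*
2. *A Del Pezzo model is rigid if $d\le3$, or if $d=4$ and $G$ has no fixed point.*
3. *Blowing up a fixed point of a model of degree 4 gives a conic bundle with $k=5$. Every conic bundle model with $k=5$ arises in this way.*
4. *If a conic bundle has $k=4$ or $k\ge6$, all models birational to it are conic bundles with the same $k$. For $k\ge6$ they are obtained from it, up to isomorphism, by elementary transformations. For $k\ge8$ all birational maps between them respect the fibrations.*
5. *A model of degree 6 with $T\ne1$ is rigid unless $|G|=18$. The two groups of order 18 are conjugate in $\mathrm{Cr}(2)$ and have no other models.*
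6. *The remaining models of degree 5 and 6 are birational to $\mathbf F_0$ or $\mathbb P^2$. For $G=5$, $6$, $S_3$ they are birational to $\mathbb P^2$. So is $\mathbf F_0$ whenever it has a fixed point. Cyclic subgroups of $\mathrm{PGL}(3)$ of the same order are conjugate in $\mathrm{Cr}(2)$.*

*Proof.* (1), (2). A link from a Del Pezzo model blows up an orbit of length less than $d$ lying off the lines. Apply Theorem 6.1 and Lemma 6.2. For $A_5$, an orbit of length at most 4 would be a fixed point, but $A_5$ has no faithful representation of dimension 2.

(3). A point of a quartic Del Pezzo surface lies on at most two lines, so by Lemma 5.1 a fixed point lies on none. Its blowup is a cubic surface with an invariant line, and the residual conics give the bundle. Conversely, use Lemma 7.1 and contract the line $-K_S-F$.

(4). Elementary transformations preserve $k$. Any other link goes through $Y=S$, so it requires $k\le7$. For $k=6,7$ apply Lemma 6.2. For $k=4$ the second ray is the conic pencil $-K_S-F$.

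(5). An orbit off the lines has length divisible by $|T|\ge3$. By Lemma 6.2 we need only consider $|T|=3$ and an orbit of length 3. The subgroup $T\subset\mathbb T$ is such an orbit, and its blowup is a cubic surface.

The other end $S_1$ of any such link contracts the three lines that meet all three exceptional curves. So $S_1$ has degree 6 and an orbit of length 3 off its lines. Since $|G|>12$, its translation subgroup $T_1$ has order 3. If $|G|=36$, then $S_1\cong S$ as models, by Lemma 3.1.

If $|G|=18$, then $G\cong3\times S_3$. This group has two normal subgroups of order 3, one of which is central, and $T$ is central exactly when $Q=S_3$. The differences of the exceptional classes lie in $\operatorname{Pic}(S_1)$ and are moved by $T$. Hence $T_1\ne T$, and the link exchanges the cases $Q=6$ and $Q=S_3$. This exception was found by Yasinsky [17].

(6). Projection from a fixed point takes $\mathbf F_0$ to $\mathbb P^2$, and a cyclic group always has a fixed point.

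In degree 6 with $T=1$, blow up $1\in\mathbb T$ and contract the three conics through it. The result is $\mathbf F_0$. If $G=S_3$, the point $(1,\omega,\omega^2)$ remains fixed.

In degree 5, let $g$ generate the normal subgroup of order 5. It fixes no point of a line, hence no curve. By the Lefschetz formula it has two fixed points. They do not lie on a conic, since its translate would meet it twice, whereas conics of different pencils meet once. Their blowup is therefore a cubic surface. On it, the five twisted cubics through both points become disjoint lines. Contracting them gives $\mathbf F_0$ or $\mathbf F_1$.

Finally, $\mathrm{GL}_2(\mathbb Z)\subset\mathrm{Cr}(2)$ is transitive on the elements of $\mathbb T$ of a given finite order. ∎

This proves Theorem 1.1. Rigidity and Proposition 5.3 also give the parameter spaces.

**Corollary 7.3.** *Let $d\le3$, and let $G\subset\mathrm{GL}(V)$ be finite and contain a basic group. The conjugacy classes in $\mathrm{Cr}(2)$ belonging to this linear group correspond to the smooth equations (1.1) fixed by $G$, modulo the normalizer of $G$. Here $g$ acts by $f_n\mapsto\delta(g)^{-n/d}gf_n$.*

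Stabilizers are finite. So a nonempty family has dimension equal to that of the space of fixed equations minus that of the centralizer of $G$. For the basic $S_3$ on cubic surfaces this is $7-5=2$.

## 8. What remains

Like [9], we give no complete invariants for groups acting on conic bundles, on $\mathbb P^2$ or on $\mathbf F_0$. There conjugacy is described only by chains of links. We do not reprove the assertions of [9, §8] that certain groups on $\mathbf F_0$ are not linearizable. Some of them are quoted there from earlier work and some need correction; see [14] and [4] for the full answer.

The numbers of conjugacy classes tabulated in [9, §10] are not reprinted. Proposition 5.2, Theorem 7.2 and Corollary 7.3 describe the classes themselves.

Our lists differ from those of [9] in several places. For example, the Clebsch cubic has minimal subgroups $6$ and $S_3$. In degree 2, the group $Q_8\subset\mathrm{SL}(V)$ is minimal, while $A_4$ and $4^2:3$ are not, since they fix $xyz\in\Lambda$. In degree 4, the group $3:4$ is minimal, as noted in [7] and [15]. We claim no priority for such corrections.

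## 9. Tables

Below, $M_{16}$ and $SD_{16}$ are the modular and semidihedral groups of order 16, and $\circ$ denotes a central product.

**Proposition 9.1.** *The minimal groups in degree $d\le4$ have the following isomorphism types.*

| $d$ | Groups |
|---|---|
| 4 | $2^2$, $2^3$, $2^4$; $2\times4$, $D_8$, $2\times D_8$, $2^2:4$, $2^4:2$; $8$, $M_{16}$, $2^3.4$, $2^4:4$; $2\times6$, $2\times A_4$, $2^2\times A_4$; $3:4$, $3:D_8$, $A_4:4$, $2\times S_4$, $2^4:S_3$; $2^4:5$, $2^4:D_{10}$ |
| 3 | $3$, $6$, $9$, $12$, $3^2$, $3\times6$; $m\times S_3$ with $m\mid6$; $S_3\times S_3$, $S_3\wr2$, $S_4$, $S_5$; $9:3$, $H_3(3)$, $H_3(3):2$, $H_3(3):4$; $3^3:Q$ with $Q\subset S_4$ |
| 2 | $2\times H$, where $H$ lies in $L_2(7)$, $4^2:S_3$, $4.A_4$ or $9$; $4$, $6$, $12$, $2\times4$, $4^2$; $D_8$, $Q_8$, $4\circ D_8$, $M_{16}$, $4\wr2$, $\mathrm{SL}_2(3)$, $4.A_4$; $S_4$, $4^2:S_3$; $L_2(7)$ |
| 1 | nontrivial subgroups of $6^2$, $4\times6$, $20$, $24$, $30$; $3\times S_3$; $H$ and $3\times H$ for $H=D_8$, $Q_8$, $D_{12}$, $3:4$, $SD_{16}$, $3:D_8$, $\mathrm{SL}_2(3)$, $\mathrm{GL}_2(3)$ |

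*Proof.* *Degree 4.* Let $H=G\cap2^4$, and let $Q$ be the image of $G$ in $P$. Write an element of $2^4$ as the set of indices it negates. We apply Proposition 5.2.

- $Q=1$. The group $H$ must cover all five indices, which is possible in ranks 2, 3 and 4.
- $Q=\langle(02)(13)\rangle$. The group $H$ covers $0,\dots,3$. If it misses 4, then an element outside $H$ negates $e_4$, and its square is $02$ or $13$. So $|H|\ge4$. Up to renumbering, order 4 gives $H=\langle02,13\rangle$ or $\langle02,1234\rangle$, with $G=2\times4$ or $D_8$. Order 8 gives $2\times D_8$ or $2^2:4$, and both occur for $H=\langle02,13,14\rangle$. Order 16 gives $2^4:2$.
- $Q=4$. There is one invariant $H$ of each order $2,4,8,16$. Unless $H=2^4$, an element over a generator of $Q$ negates $e_4$ and has order 8. This gives the four groups listed.
- $Q=3$ or $S_3$. Write $2^4:S_3=A_4:D_8$, where $A_4\supset\langle01,12\rangle$ and $D_8\supset\langle34,0123\rangle$. By the Frattini argument, $G$ is conjugate to $3:D$ or $A_4:D$ with $D\subset D_8$. The group $H$ must cover 3 and 4, so $34\in D$. The remaining condition, that $e_2$ be negated, excludes only the groups $6$ and $2\times S_3$.
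- $Q=5$ or $D_{10}$. The module $2^4$ is irreducible, and $H\ne0$ by the square computed above.

*Degree 3.* The Clebsch group gives $6$, $S_3$, $2\times S_3$, $S_4$, $S_5$. The group $H_3(3):4$ gives $S_3$ and the preimages of the subgroups of $3^2:4$. In the Fermat group, let $K=G\cap3^3$ and $Q=G/K$. If $K=3^3$, every $Q$ occurs. Let $K$ be proper.

- If $Q\supset A_4$, then $K=0$ and $G=S_4$.
- If $Q$ is $3$ or $S_3$, there is one invariant $K$ of each order $1,3,9$. These give $S_3$; then $3^2$, $9$, $3\times S_3$; then $H_3(3)$, $9:3$, $H_3(3):2$.
- If $Q$ is a 2-group, then $G=K:Q$. For $|K|=3$ we get $3$, $6$, $S_3$, $2\times S_3$. For $|K|=9$ there are three classes of $K$, with stabilizers $S_3$, $2^2$ and $D_8$. The first two contain a reflection and give $3^2$, $3\times6$, $3\times S_3$, $6\times S_3$. The third is $\ker\theta_1$. It requires a transposition in $Q$ and gives $3\times S_3$, $S_3\times S_3$, $S_3\wr2$.

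*Degree 2.* The determinant on $\Lambda$ splits off $\langle-1\rangle$, which gives the groups $2\times H$. The other entries come from Cases 1–4 of §5.4, in that order. In Case 2 they are the non-abelian subgroups of $4\wr2$ and $4.A_4$, and each has a minimal lift. Indeed, the projective Fermat group lifts to $\mathrm{SL}(V)$, while $\mathrm{SL}_2(3)$ and $4.A_4$ have commutator subgroup $Q_8$.

*Degree 1.* The abelian groups come from (5.1). The others are the non-abelian subgroups of $3\times\mathrm{GL}_2(3)$ and of $6\wr2=3\times(3:D_8)$. By §5.5, all of these except $S_3$ contain a nontrivial scalar. ∎
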